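\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=25mm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\qed}{\qquad$\square$\par\medskip}
\newcommand{\pf}{\noindent\textbf{Proof.}\quad}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\BR}{\mathbb R}
\newcommand{\BC}{\mathbb C}
\newcommand{\BH}{\mathbb H}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{An Explicit Formula for the Elliptic Discrete Power Function Associated with Hyperbolic Ring Patterns}
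\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We deform the discrete power function $Z^\gamma$ into a one-parameter family of orthogonal ring
patterns in the hyperbolic plane, and give an explicit formula for the deformed map in terms of
Fredholm determinants with elliptic kernels. The $\tau$ functions which describe the radii are the
$\lambda$-extended spin correlations of the Ising model, with $\lambda=\cos(\pi\gamma/2)$. For
$0<\gamma<1$ the pattern is determined by its corner angle, without any condition at infinity, and
it is embedded onto the triangle with angles $\pi\gamma/2$, $\pi/2$ and $0$. As the modulus tends to
one we recover the circle pattern $Z^\gamma$ for all $0<\gamma<2$. The limit also yields a
representation of $Z^\gamma$ by a linear integral equation, valid for $0<\re\gamma<2$.
\end{abstract}

\section{Introduction}
Circle patterns are discrete counterparts of holomorphic functions, and the orthogonal patterns on
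the square grid due to Schramm\,\cite{Schramm} are governed by an integrable system. Their best
known example is Bobenko's discrete power function $Z^\gamma$\,\cite{Bobenko}. For $0<\gamma<2$ it
is immersed\,\cite{AB}, embedded\,\cite{Agafonov} and rigid\,\cite{Buecking}. Ando, Hay, Kajiwara
and Masuda\,\cite{AHKM} expressed $Z^\gamma$ by the hypergeometric $\tau$ functions of the sixth
Painlev\'e equation, continued it to complex $\gamma$, and proved that it is an immersion for
$\re\gamma=1$. Since then its asymptotics has been established by Bobenko and Its\,\cite{BI}, and
its affine Weyl group symmetry and its hexagonal version have been studied in \cite{JKMNS,JKMN}.

These works concern Euclidean circle patterns, which are described by the cross-ratio equation.
More recently, circles have been replaced by rings. In the Euclidean plane, ring patterns obey the
same equation as circle patterns, and so they inherit a power function\,\cite{BHR}. In the sphere
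and in the hyperbolic plane, Bobenko\,\cite{Ring} found that they obey a Laplace type equation of
Q4, the elliptic equation from which the cross-ratio equation is obtained by degeneration. Such
patterns discretize harmonic maps and the sinh-Gordon equation\,\cite{Ring,Buecking2}, and they are
the Gauss maps of discrete surfaces of constant mean curvature\,\cite{BHS}. In \cite{Ring} finite
boundary value problems are treated by a variational principle, and examples are computed
numerically. As far as we know, no counterpart of the power function has been given in this setting.

The aim of this paper is to carry the explicit formula and the immersion property over to the
elliptic level. For every value of the modulus, we express the hyperbolic ring pattern with corner
angle $\pi\gamma/2$ by $\tau$ functions. As in \cite{AHKM}, the formula gives the map itself as well
as the radii. We use it to show that the pattern is embedded, to determine its image, and to prove
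that it degenerates to $Z^\gamma$.

The $\tau$ functions for the radii are known in statistical mechanics as the $\lambda$-extended
correlations of the square lattice Ising model\,\cite{WMTB,Palmer,Holonomy,MG}. Our bilinear
relations are a form of the quadratic identities of McCoy and Wu\,\cite{MW} and of
Perk\,\cite{Perk}. The continuous model for the construction is the radial solution of the
sinh-Gordon equation found by McCoy, Tracy and Wu\,\cite{MTW}, together with its determinant
form\,\cite{TW}. What we add is the relation of these functions to ring patterns and to $Z^\gamma$,
the formula for the map, and its geometric consequences. The proofs do not rely on results about
the Ising model.

Section 2 contains the definition of the elliptic discrete power function and of the $\tau$
functions. The explicit formula is stated and proved in section 3. Embeddedness is shown in section
4, and the degeneration to $Z^\gamma$ in section 5. Section 6 lists some remaining problems, and the
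bilinear relations are derived in the appendix.

\section{Elliptic discrete power function}
\subsection{Definition}
We call $(n,m)\in\BZ_+^2=\{(n,m)\in\BZ^2\,|\,n,m\ge0\}$ even or odd according to the parity of
$n+m$. For even $P,P'\in\BZ_+^2$ we write $P'\sim P$ if $P'-P=(\pm1,\pm1)$, with independent signs.
A map on $\BZ_+^2$ is immersed if adjacent elementary quadrilaterals have disjoint interiors, and
embedded if all of them do.

The discrete power function $Z^\gamma:\BZ_+^2\to\BC$ has cross-ratio $-1$ on every elementary
quadrilateral. It is determined by this condition and by its values on the axes, which are given by
$Z^\gamma_{0,0}=0$, $Z^\gamma_{1,0}=1$, $Z^\gamma_{0,m}=e^{\pi i\gamma/2}Z^\gamma_{m,0}$ and
\begin{equation}\label{axis}
Z^\gamma_{2N+1,0}-Z^\gamma_{2N,0}=Z^\gamma_{2N,0}-Z^\gamma_{2N-1,0}
=\prod_{j=0}^{N-1}\frac{j+\gamma/2}{j+1-\gamma/2}\qquad(N\ge1).
\end{equation}

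\begin{proposition}\label{prop:AB}{\rm\cite{AB}}\quad
For $0<\gamma<2$ the map $Z^\gamma$ is immersed. All edges at an even vertex $P$ have the same
length $v_P>0$, and the quadrilaterals are kites with right angles at the odd vertices. Thus the
angles $\theta(P,P')=2\arctan(v_{P'}/v_P)$ of the kites at $P$ satisfy
\begin{equation}\label{anglesum}
\sum_{P'\sim P}\theta(P,P')=
\begin{cases}
\pi\gamma/2&(P=(0,0)),\\
\pi&(P\ne(0,0)\mbox{ on an axis}),\\
2\pi&(\mbox{otherwise}).
\end{cases}
\end{equation}
\end{proposition}

We turn to ring patterns. Let $\BH$ be the upper half-plane and $\BH'$ the right half-plane, each
with its hyperbolic metric. Fix $0<q<1$.

\begin{definition}\label{def:ring}
A ring pattern of modulus $q$ is a map $f:\BZ_+^2\to\BH$, together with radii $R_P>0$ and
$r_P\in\BR$ at the even vertices, with the following properties. First, $\cosh r_P=q\cosh R_P$.
Second, for each odd $(n,m)$ there is an orientation preserving isometry $G:\BH'\to\BH$ such that
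\begin{equation}\label{frame}
f_{n,m}=G(1),\quad f_{n\pm1,m}=G(e^{\pm R_{n\pm1,m}}),\quad
f_{n,m\pm1}=G(\sech r_{n,m\pm1}\pm i\tanh r_{n,m\pm1}),
\end{equation}
as far as these vertices belong to $\BZ_+^2$. The pattern is called positive if all $r_P>0$.
\end{definition}

The ring at $P$ is the pair of circles with center $f_P$ and radii $R_P$ and $|r_P|$. Condition
(\ref{frame}) says that two outer circles touch at $f_{n,m}$, that two inner circles touch at the
same point, and that the two pairs are orthogonal. This is the configuration of \cite{Ring}, with
the two lattice directions interchanged.

We introduce real variables $\chi$ and $\rho$ at each even vertex by
\begin{equation}\label{chirho}
\tanh\chi=\frac{\sinh r}{\sinh R}=q\tanh\rho.
\end{equation}
With $q'=\sqrt{1-q^2}$, the relation $\cosh r=q\cosh R$ gives
\begin{equation}\label{param}
q'\cosh\chi=\tanh R,\quad q'\sinh\chi=q\tanh r,\quad
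q'\cosh\rho=q\sinh R,\quad q'\sinh\rho=\sinh r.
\end{equation}

\begin{lemma}\label{lem:angle}
The elementary quadrilaterals of a positive ring pattern are convex and positively oriented. The
one with even vertices $P$ and $P'$ has the following angle at $f_P$:
\begin{equation}\label{theta}
\theta(P,P')=2\arctan e^{\chi_{P'}-\rho_P}.
\end{equation}
\end{lemma}

\pf By (\ref{frame}), the boundary of the quadrilateral turns left through a right angle at both
odd vertices. So it consists of two right triangles on opposite sides of the diagonal $f_Pf_{P'}$.
Write $\rho=\rho_P$ and $\chi=\chi_{P'}$. The acute angles of the triangles at $f_P$ have tangents
$\tanh r_{P'}/\sinh R_P=\sinh\chi/\cosh\rho$ and $\tanh R_{P'}/\sinh r_P=\cosh\chi/\sinh\rho$.
Their sum is the argument of
\[
(\cosh\rho+i\sinh\chi)(\sinh\rho+i\cosh\chi)=\cosh(\rho+\chi)\,\bigl(\sinh(\rho-\chi)+i\bigr),
\]
which is (\ref{theta}).\qed

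At an interior vertex of a positive pattern, four angles less than $\pi$ close up, and hence their
sum is $2\pi$. The first two lines of (\ref{anglesum}) are therefore the only ones which impose a
condition in the next definition.

\begin{definition}\label{def:power}
An elliptic discrete power function with exponent $\gamma$ is a positive ring pattern whose angles
satisfy (\ref{anglesum}).
\end{definition}

Equations (\ref{anglesum}) and (\ref{theta}), with $\tanh\chi=q\tanh\rho$, make sense for any real
function $\rho$ on the even vertices and any $0<\gamma<2$. We call them the angle system. It obeys a
maximum principle which needs no assumption at infinity.

\begin{lemma}\label{lem:max}
The angle system has at most one real solution. A solution satisfies $0<\chi_P\le\chi_{0,0}$ for
all $P$ if $\gamma<1$, and $\chi_P\le0$ if $\gamma\ge1$.
\end{lemma}

\pf Note that $|\tanh\chi|<q$ and $0<d\chi/d\rho\le q$. Let $\chi$ and $\tilde\chi$ be solutions
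with exponents $\gamma\le\tilde\gamma$, and suppose that the finite number
$M=\sup(\tilde\chi-\chi)$ is positive. For each $P$ there is $P'\sim P$ with
$\theta(P,P')\le\tilde\theta(P,P')$. This gives $\tilde\rho_P-\rho_P\le M$, and hence
$\tilde\chi_P-\chi_P\le qM$, which is a contradiction. So $\tilde\chi\le\chi$. Uniqueness follows,
and so do the weak inequalities between $\chi_P$ and $0$, since $\chi\equiv0$ is a solution for
$\gamma=1$.

Let $\gamma<1$. If $\chi_P=0$, then all angles at $P$ are at least $\pi/2$. Hence $P\ne(0,0)$, and
$\chi$ vanishes at all $P'\sim P$. Repeating this we reach the origin, which is absurd. Finally,
every $P\ne(0,0)$ has an angle not less than $\pi/2$, so that $\rho_P\le\sup\chi$ and
$\chi_P\le q\sup\chi$. Therefore $\sup\chi=\chi_{0,0}$.\qed

\subsection{The $\tau$ functions}
Define $k\in(0,1)$ by $q=2\sqrt k/(1+k)$. All Jacobi functions below have modulus $k$ and quarter
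periods $K$ and $iK'$; see \cite{AS} for the standard formulae. Put
\[
s(u)=\sqrt k\,\sn u,\qquad s_a(u)=s(u-a).
\]
Then $s(u+2K)=s(-u)=-s(u)$ and $s(u+iK')=1/s(u)$. We have $|s|=1$ on the lines $\im u=\pm K'/2$ and
$|s|<1$ between them. We will need the values
\begin{equation}\label{values}
\begin{array}{c|cccc}
\omega&iK'/2&K&K+iK'&K\mp iK'/2\\ \hline
s(\omega)&i&\sqrt k&1/\sqrt k&1\\
\cn\omega\dn\omega&2/q&0&0&\pm i(1-k)/\sqrt k
\end{array}
\end{equation}
and the addition formulae
\begin{equation}\label{add}
\begin{split}
\dn(u-u')&=\dn u\dn u'+s(u)s(u')\,k\cn(u-u'),\\
k\cn(u-u')&=k\cn u\cn u'+s(u)s(u')\dn(u-u').
\end{split}
\end{equation}

Let $\mu$ be a complex measure with compact support, such that $s(u-u')$ is finite for all $u,u'$ in
the support. We define
\begin{equation}\label{tau}
\tau[\mu]=\sum_{N=0}^\infty\frac1{N!}\int\prod_{1\le i<j\le N}s(u_i-u_j)^2\,
d\mu(u_1)\cdots d\mu(u_N)=E[\mu]+O[\mu],
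\end{equation}
where $E$ and $O$ are the sums over even and odd $N$, respectively. Taking the Schur complement of
the $(1,1)$ entry and using (\ref{add}), one finds by induction on $N$ that
\begin{equation}\label{det}
\det\bigl(\dn(u_i-u_j)\bigr)=k^{\lfloor N/2\rfloor}\prod_{i<j}s(u_i-u_j)^2,\quad
\det\bigl(k\cn(u_i-u_j)\bigr)=k^{\lceil N/2\rceil}\prod_{i<j}s(u_i-u_j)^2.
\end{equation}
So (\ref{tau}) converges by Hadamard's inequality. Since $s(0)=0$, adding a point mass at $t$ has
the effect
\begin{equation}\label{atom}
E[\mu+x\delta_t]=E[\mu]+x\,O[s_t^2\mu],\qquad O[\mu+x\delta_t]=O[\mu]+x\,E[s_t^2\mu].
\end{equation}
We use the notation
\[
\langle\mu,\mu'\rangle=E[\mu]E[\mu']-O[\mu]O[\mu'],\qquad A_\eta=\eta E-O,\qquad B_\eta=E-\eta O.
\]

\begin{proposition}\label{prop:bil}
Suppose that $s_a^{\pm1}$ and $s_b^{\pm1}$ are finite on the support of $\mu$. Put $\omega=a-b$,
$E=E[\mu]$ and $O=O[\mu]$. Then we have
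\begin{equation}\label{bil1}
\langle s_a\mu,s_a^{-1}\mu\rangle=\langle s_b\mu,s_b^{-1}\mu\rangle,
\end{equation}
and, identically in $\eta$,
\begin{equation}\label{bil2}
\begin{split}
&A_\eta[s_as_b^{-1}\mu]\,A_\eta[s_a^{-1}s_b\mu]
-s(\omega)^2B_\eta[s_as_b\mu]\,B_\eta[s_a^{-1}s_b^{-1}\mu]\\
&\qquad=\eta^2E^2+O^2-s(\omega)^2(E^2+\eta^2O^2)-2\eta\cn\omega\dn\omega\,EO.
\end{split}
\end{equation}
\end{proposition}

The three coefficients of (\ref{bil2}) correspond to the quadratic identities of \cite{MW,Perk}. We
need them for arbitrary $\mu$, $a$ and $b$, and so a proof is given in Appendix \ref{app}.

\section{Explicit formulae}
\subsection{Explicit formulae for $f_{n,m}$ and the radii}
Let $\Gamma$ be the segment from $-K-iK'/4$ to $K-iK'/4$, and put
\[
X(u)=s(u),\qquad Y(u)=s(u+iK'/2),\qquad V(u)=s(u+K).
\]
Note that $|X|<1$ and $|Y|<1$ on $\Gamma$. For $(n,m)\in\BZ^2$, define a measure on $\Gamma$ by
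\begin{equation}
d\mu_{n,m}=\frac{\lambda\sqrt k}{\pi}\,X^nY^m\,du,\qquad\lambda=\cos\frac{\pi\gamma}2,
\end{equation}
and set
\[
\begin{array}{ll}
\tau_{n,m}=E_{n,m}+O_{n,m}=\tau[\mu_{n,m}]&(n+m\mbox{ even}),\\[1mm]
\tau^\pm_{n,m}=E^\pm_{n,m}+O^\pm_{n,m}=\tau[V^{\pm1}\mu_{n,m}]&(n+m\mbox{ odd}).
\end{array}
\]

\begin{theorem}\label{thm:main}
Let $0<k<1$ and $0<\gamma<2$. Define $f$, $R$ and $r$ on $\BZ_+^2$ in the following way.
\begin{enumerate}
\item When $n+m$ is odd,
\begin{equation}\label{fodd}
f_{n,m}=ik^{-n/2}\,\frac{\tau^-_{n,m}}{\tau^+_{n,m}}=G_{n,m}(1),\qquad
G_{n,m}(z)=ik^{-n/2}\,\frac{E^-_{n,m}z+O^-_{n,m}}{O^+_{n,m}z+E^+_{n,m}}.
\end{equation}
\item When $n+m$ is even, with $E=E_{n,m}$ and $O=O_{n,m}$,
\begin{equation}\label{feven}
e^{2R_{n,m}}=\frac{E^2-kO^2}{kE^2-O^2},\qquad
\tanh r_{n,m}=\frac{1-k}{\sqrt k}\,\frac{EO}{E^2-O^2},\qquad
f_{n,m}=G_{n+1,m}(e^{-R_{n,m}}).
\end{equation}
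\end{enumerate}
Then $f$ is a ring pattern of modulus $q$. Its radii give the unique real solution of the angle
system, and $e^{\chi_{n,m}}=\tau_{n,m}(\lambda)/\tau_{n,m}(-\lambda)$.

An elliptic discrete power function exists if and only if $\gamma<1$. In that case it coincides with
$f$ up to an isometry of $\BH$.
\end{theorem}

\begin{proposition}\label{prop:origin}
At the origin we have
\begin{equation}\label{origin}
\tanh\frac{\chi_{0,0}}2=\frac{O_{0,0}}{E_{0,0}}=\sqrt k\,\cd(\gamma K),\qquad
e^{-R_{0,0}}=\sqrt k\,\sn(\gamma K).
\end{equation}
\end{proposition}

\begin{remark}\label{rem:dual}
Replacing $\gamma$ by $2-\gamma$ changes the signs of $\lambda$, $r$, $\chi$ and $\rho$, and turns
$f$ into its mirror image $-\bar f$. The range $1<\gamma<2$ thus consists of negatively oriented
patterns.
\end{remark}

\begin{remark}
Under the usual elliptic substitution, $(1-k^2)^{1/4}E_{n,m}$ and $k^{-1/2}(1-k^2)^{1/4}O_{n,m}$
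are the low and high temperature $\lambda$-extended correlations of the isotropic Ising model at the
site $(\frac{n+m}2,\frac{n-m}2)$; see \cite{Palmer,MG}. The first formula of (\ref{origin}) agrees
with the theta function values given in \cite{Holonomy,MG}.
\end{remark}

\subsection{Proof of the results}
The weights in $\tau_{n,m}$ and $\tau^\pm_{n,m}$ have period $2K$. Therefore $\Gamma$ may be moved
vertically, in all variables of (\ref{tau}) at once, across any strip in which the weight is
holomorphic.

\begin{lemma}\label{lem:sym}
For real $\lambda$, the numbers $E_{n,m}$, $O_{n,m}$ and $E^\pm_{n,m}$ are real, and $O^\pm_{n,m}$
are purely imaginary. Moreover,
\begin{equation}\label{sym}
\tau_{n,m}=\tau_{m,n},\qquad\tau_{n,-m}=\tau_{n,m}\quad(n\ge0),\qquad
\tau_{-1,-1}=(1+2\lambda)\,\tau_{1,1}.
\end{equation}
\end{lemma}

\pf The reflection $u\mapsto-\bar u$ preserves $\Gamma$ and sends $X,Y,V$ to
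$-\bar X,-\bar Y,\bar V$. This gives the first assertion. The map $u\mapsto-u-iK'/2$ preserves
$\Gamma$ and sends $(X,Y)$ to $(-Y,-X)$, so $\tau_{n,m}=\tau_{m,n}$. For $n\ge0$ the weight is
holomorphic in $|\im u|<K'/2$. We move $\Gamma$ to the real axis and apply $u\mapsto-u$, which sends
$(X,Y)$ to $(-X,-1/Y)$. This shows $\tau_{n,-m}=\tau_{n,m}$.

Modulo $2K$, the only pole of $1/(XY)$ in $|\im u|\le K'/4$ is $u=0$, with residue $1/(i\sqrt k)$.
The product in (\ref{tau}) is holomorphic when all variables lie in this strip. Hence we may replace
$\mu_{-1,-1}$ by $\mu'+2\lambda\delta_0$, where $\mu'$ has the same density on $\Gamma+iK'/2$. By
(\ref{atom}),
\[
\tau_{-1,-1}=\tau[\mu']+2\lambda\,\tau[X^2\mu'].
\]
In the first term we move the contour up to $\Gamma+iK'$ and obtain $\tau_{1,1}$. In the second we
move it back to $\Gamma$ and obtain $\tau_{1,-1}=\tau_{1,1}$.\qed

Let $D$ and $C$ be the integral operators on $L^2(\Gamma)$ with kernels $\pi^{-1}\dn(u-u')$ and
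$\pi^{-1}k\cn(u-u')$. By the Fourier series of $\dn$ and $\cn$, they are diagonal in the orthogonal
bases $\{e^{\pi iju/K}\}$ with $j\in\BZ$ and $j\in\BZ+\frac12$, respectively, and the eigenvalues
are $\sech(j\pi K'/K)$. In particular they are of trace class and have norm at most one. For even
$(n,m)$ and $W=X^nY^m$, the identities (\ref{det}) give
\begin{equation}\label{fred}
\begin{split}
\Delta^D_{n,m}(\lambda)&:=\det(1+\lambda WD)=E_{n,m}+k^{-1/2}O_{n,m},\\
\Delta^C_{n,m}(\lambda)&:=\det(1+\lambda WC)=E_{n,m}+k^{1/2}O_{n,m}.
\end{split}
\end{equation}

\begin{lemma}\label{lem:pos}
Let $-1<\lambda<1$. At each even $P\in\BZ_+^2$ we have $|O_P|<\sqrt k\,E_P$. At each odd
$T\in\BZ_+^2$ we have $\nu_T:=E^+_TE^-_T-O^+_TO^-_T>0$.
\end{lemma}

\pf Since $\|\lambda WD\|<1$, the real numbers $\Delta^D_P(\pm\lambda)=E_P\pm k^{-1/2}O_P$ never
vanish. They equal one at $\lambda=0$, so they are positive. For $T=(n,m)$, relation (\ref{bil1})
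gives
\begin{equation}\label{nu}
\nu_T=\langle\mu_{n+1,m},\mu_{n-1,m}\rangle=\langle\mu_{n,m+1},\mu_{n,m-1}\rangle.
\end{equation}
At least one of these two pairs of vertices lies in $\BZ_+^2$, and the corresponding expression is
positive by the first assertion.\qed

It follows that the radii in (\ref{feven}) are well defined. With
$\Omega=\sqrt{(E^2-kO^2)(kE^2-O^2)/k}$, they satisfy
\begin{equation}\label{Omega}
\begin{array}{ll}
\sqrt k\,\Omega\,e^R=E^2-kO^2,\quad&\sqrt k\,\Omega\,e^{-R}=kE^2-O^2,\\[1mm]
\Omega\cosh r=E^2-O^2,&\sqrt k\,\Omega\sinh r=(1-k)EO.
\end{array}
\end{equation}
Hence $R>0$, $\cosh r=q\cosh R$ and $\tanh\chi=2EO/(E^2+O^2)$. The last relation means
$e^\chi=(E+O)/(E-O)$. For odd $T=(n,m)$, Lemma \ref{lem:sym} gives
\begin{equation}\label{ImG}
\im G_T(z)=\frac{k^{-n/2}\,\nu_T\re z}{|O^+_Tz+E^+_T|^2},
\end{equation}
so that $G_T$ is an orientation preserving isometry from $\BH'$ onto $\BH$.

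We next verify (\ref{frame}). Fix an even vertex $P=(n,m)$ with radii $R,r$. To each neighbour
$T=(n',m')\in\BZ_+^2$ we attach two numbers:
\[
\begin{array}{c|ccc}
T&(n+1,m)&(n-1,m)&(n,m\pm1)\\ \hline
a&0&iK'&\mp iK'/2\\
z_T&e^{-R}&e^{R}&\sech r\mp i\tanh r
\end{array}
\]
Then $\mu_T=s_a\mu_P$, and (\ref{frame}) is equivalent to the following statement.

\begin{lemma}
The point $G_T(z_T)$ does not depend on the neighbour $T$ of $P$.
\end{lemma}

\pf For a measure $\mu$ to be chosen below, apply (\ref{bil2}) to $s_aV\mu$ with $b=-K$, so that
$s_b=V$ and $\omega=a+K$. Write the identity in homogeneous form and put $\eta=E[\mu]:O[\mu]$. The
factor $B_\eta[\mu]$ vanishes, and we are left with
\begin{equation}\label{key}
\langle\mu,s_a^2\mu\rangle\,\langle\mu,V^2\mu\rangle
=H_T\bigl(E[\mu],O[\mu];E[s_aV\mu],O[s_aV\mu]\bigr),
\end{equation}
where
\[
H_T(E,O;x,y)=E^2x^2+O^2y^2-s(\omega)^2(O^2x^2+E^2y^2)-2\cn\omega\dn\omega\,EOxy.
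\]
By (\ref{values}), in the three cases of the table $H_T$ is equal to
\begin{gather*}
(E^2-kO^2)x^2-(kE^2-O^2)y^2,\qquad k^{-1}\bigl[(kE^2-O^2)x^2-(E^2-kO^2)y^2\bigr],\\
(E^2-O^2)(x^2-y^2)\mp2ik^{-1/2}(1-k)EOxy.
\end{gather*}
When $x$ is real and $y$ is purely imaginary, (\ref{Omega}) brings all of these to the form
\begin{equation}\label{H}
H_T(E_P,O_P;x,y)=k^{(n'-n)/2}\,\Omega\,\frac{|x+yz_T|^2}{\re z_T}.
\end{equation}

Now take $\xi\in\BR$ and
\[
\mu=\mu_P+\frac{i\xi k^{-n/2}}{V(t)}\,\delta_t,
\]
and let $t$ tend to the pole $t_0=K+iK'$ of $V$. The point mass disappears from $\mu$ and from
$s_a^2\mu$. Thus $(E[\mu],O[\mu])\to(E_P,O_P)$, and $\langle\mu,s_a^2\mu\rangle\to\nu_T$ by
(\ref{nu}). In $s_aV\mu$ the point mass survives. We have $s_a(t_0)=k^{-(n'-n)/2}$ and
$s_{t_0}^2=V^{-2}$, so by (\ref{atom}) the last two arguments in (\ref{key}) tend to
\[
x=E^+_T+i\xi k^{-n'/2}O^-_T\in\BR,\qquad y=O^+_T+i\xi k^{-n'/2}E^-_T\in i\BR.
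\]
These satisfy $x+yz=(O^+_Tz+E^+_T)(1+\xi G_T(z))$. The factor $\langle\mu,V^2\mu\rangle$ in
(\ref{key}) is independent of $T$, and hence so is its limit. By (\ref{ImG}) and (\ref{H}) this
limit is
\[
k^{-n/2}\,\Omega\,\frac{|1+\xi G_T(z_T)|^2}{\im G_T(z_T)}.
\]
The coefficients of $\xi^0$ and $\xi^1$ determine $G_T(z_T)$.\qed

Thus $f$ is a ring pattern. To verify the angle system at $P=(n,m)$, we apply (\ref{bil2}) to
$\mu_P$ with $a=0$ and $b=-iK'/2$. By (\ref{values}) and (\ref{chirho}), the right-hand side is
$(E_P^2+O_P^2)(1+\eta^2-2\eta\tanh\rho_P)$. It vanishes at
$\eta=(1+ie^{-\rho_P})/(1-ie^{-\rho_P})$. For this $\eta$ we obtain
\begin{equation}\label{zeta}
\zeta_{n+1,m-1}\,\zeta_{n-1,m+1}+\bar\zeta_{n+1,m+1}\,\bar\zeta_{n-1,m-1}=0,\qquad
\zeta_{P'}=E_{P'}-O_{P'}+ie^{-\rho_P}(E_{P'}+O_{P'}).
\end{equation}
For $P'\in\BZ_+^2$ we have $\arg\zeta_{P'}=\theta(P,P')/2\in(0,\pi/2)$.

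Let $P\ne(0,0)$. By (\ref{sym}), a vertex in (\ref{zeta}) which lies outside $\BZ_+^2$ can be
replaced by its mirror image in the axis. The product of the four $\zeta$'s is negative by
(\ref{zeta}), and the sum of their arguments lies in $(0,2\pi)$. The sum is therefore $\pi$, which
gives the last two lines of (\ref{anglesum}).

Let $P=(0,0)$ and $\zeta=\zeta_{1,1}$. Using (\ref{sym}) for both $\lambda$ and $-\lambda$, we find
$\zeta_{1,-1}=\zeta_{-1,1}=\zeta$ and $\zeta_{-1,-1}=\zeta-2\lambda\bar\zeta$. Then (\ref{zeta})
becomes
\[
\zeta^2+\bar\zeta^2=2\lambda|\zeta|^2.
\]
So the corner angle, which lies in $(0,\pi)$, has cosine $\lambda$ and equals $\pi\gamma/2$.

The radii of a positive pattern determine each quadrilateral, and hence the whole pattern, up to an
isometry. The remaining assertions of Theorem \ref{thm:main} now follow from Lemma \ref{lem:max}.

We finally prove Proposition \ref{prop:origin}. Put $w=\gamma K$. By (\ref{fred}),
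\[
\frac{E_{0,0}+k^{-1/2}O_{0,0}}{E_{0,0}-k^{-1/2}O_{0,0}}
=\prod_{j\in\BZ}\frac{\cosh(j\pi K'/K)+\lambda}{\cosh(j\pi K'/K)-\lambda}
=\lim_{L\to\infty}\prod_{|j|\le L}\cot^2\frac{\pi(w+2ijK')}{4K}.
\]
This is an elliptic function of $w$ with periods $4K$ and $2iK'$. Its only pole is a double one at
$0$, its only zero is a double one at $2K$, and its value at $K$ is one. Hence it equals
$(1+\cd w)/(1-\cd w)$, which is the first formula of (\ref{origin}). The second follows from
(\ref{feven}) and $(1-\cd^2w)/(1-k^2\cd^2w)=\sn^2w$.\qed

\section{Embeddedness and extension of the domain}
The explicit formula controls both the boundary of the pattern and its behaviour at infinity. This
is enough to determine the image.

\begin{theorem}\label{thm:embed}
Let $0<\gamma<1$. The map $f$ of Theorem \ref{thm:main} is embedded, and $f_{0,0}=e^{\pi i\gamma/2}$.
Its quadrilaterals tile the triangle
\begin{equation}
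\mathcal T=\{z\in\BH\,|\,0<\re z\le\cos(\pi\gamma/2),\ |z|\ge1\},
\end{equation}
which has the angles $\pi\gamma/2$, $\pi/2$ and $0$ at $e^{\pi i\gamma/2}$, $i$ and $\infty$.
\end{theorem}

\pf Extend $f$ to a continuous map $F:Q=[0,\infty)^2\to\BH$ which sends each unit square
homeomorphically onto its quadrilateral. By Lemma \ref{lem:angle} and (\ref{anglesum}), $F$ is a
local homeomorphism in the interior of $Q$, and it maps each axis monotonically into a geodesic.

For odd $n$ the weight $X^nV$ is an odd function, holomorphic in $|\im u|<K'$. Hence $O^+_{n,0}=0$
and $E^+_{n,0}E^-_{n,0}=\nu_{n,0}>0$. By (\ref{frame}) and (\ref{fodd}), the points $f_{n,0}$ then
ascend along a vertical line. For odd $m$ the weights $Y^mV^{\pm1}$ are holomorphic in
$-K'<\im u<0$, and $u\mapsto-u-iK'$ sends $(Y,V)$ to $(-Y,1/V)$. Hence
$\tau^-_{0,m}=E^+_{0,m}-O^+_{0,m}$ is the complex conjugate of $\tau^+_{0,m}$, and $|f_{0,m}|=1$.
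The second geodesic is thus the unit circle. At a point $e^{i\psi}$, $0<\psi<\pi$, its two tangent
directions make the angles $\psi$ and $\psi+\pi$ with the upward direction. It follows that
$f_{0,0}=e^{\pi i\gamma/2}$, and that $f_{0,m}$ moves counterclockwise.

As $n+m\to\infty$, the weight $X^nY^m$ tends to zero uniformly on $\Gamma$. Consequently
$r_{n,m}\to0$ at the even vertices, and $k^{n/2}f_{n,m}\to i$ at the odd vertices. So $F(\partial Q)$
consists of the vertical half-line from $f_{0,0}$ and the arc from $f_{0,0}$ to $i$, with $i$
excluded. Every even vertex is at distance $r$ from an odd one. Hence the distance from $f_{n,m}$ to
the geodesic $L=i\BR_{>0}$ tends to zero for both parities. Since neighbourhoods of $L$ of fixed
width are convex, the distance from $F(x)$ to $L$ tends to zero as $x\to\infty$ in $Q$.

Put $\Sigma=F(\partial Q)\cup L$. By the last statement, $F$ is a proper local homeomorphism over
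$\BH\setminus\Sigma$. It is therefore a covering, possibly empty, of each of the three components.
One component is the interior of $\mathcal T$. The other two contain points arbitrarily far from
$L$, so they do not meet $F(Q)$. Every point of $\Sigma$ is in the closure of one of these two, and
$F$ is open in the interior of $Q$. Hence no interior point is mapped to $\Sigma$. The interior of
$Q$ is thus a connected covering of the interior of $\mathcal T$, which is simply connected. So this
covering is a homeomorphism.\qed

The two sides of $\mathcal T$ through $f_{0,0}$ pass through centers and touching points of rings.
Repeated reflection in them therefore extends the pattern to any number of quadrants glued around
the origin, as for the discrete Riemann surface of \cite{AHKM}. For $\gamma=2/p$ the pattern closes
up after $2p$ quadrants.

\begin{corollary}
For every integer $p\ge3$ and every modulus $q$, Theorem \ref{thm:main} with $\lambda=\cos(\pi/p)$
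gives an embedded ring pattern whose quadrilaterals tile the interior of the regular ideal $p$-gon.
The central ring has $2p$ neighbours and outer radius $-\log(\sqrt k\,\sn(2K/p))$, and every other
ring has four neighbours.
\end{corollary}

This is a discrete counterpart of the harmonic diffeomorphism from $\BC$ onto an ideal $p$-gon with
Hopf differential $z^{p-2}dz^2$\,\cite{HTTW}.

\section{Degeneration to the circle pattern of Schramm type}
We now show that the family constructed above is a deformation of $Z^\gamma$.

\begin{theorem}\label{thm:limit}
Let $0<\gamma<2$. The radii of the circle pattern $Z^\gamma$ are given by
\begin{equation}\label{limit}
v_{n,m}=\lim_{k\to1}e^{\rho_{n,m}-\rho_{0,0}}
=\lim_{k\to1}\frac{\tau_{n,m}(\lambda)\,\tau_{0,0}(-\lambda)}{\tau_{n,m}(-\lambda)\,\tau_{0,0}(\lambda)}.
\end{equation}
If $\gamma<1$, then $(f_{n,m}-f_{0,0})/(f_{1,0}-f_{0,0})\to Z^\gamma_{n,m}$ for all
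$(n,m)\in\BZ_+^2$.
\end{theorem}

We first compute the limit on the axes, and then propagate it by the angle system.

\subsection{A linear integral equation}
Let $\Xi$ be the operator on $L^2(\BR)$ with kernel $\pi^{-1}\sech(u-u')$. It is self-adjoint with
spectrum $[0,1]$. For even $(n,m)\in\BZ_+^2$, put $W_0(u)=\tanh^nu\,\tanh^m(u+\pi i/4)$ and
\begin{equation}\label{J}
J_{n,m}(\lambda)=1-\frac\lambda\pi\int_\BR\sech u\,
\bigl[(1+\lambda W_0\Xi)^{-1}(W_0\sech)\bigr](u)\,du.
\end{equation}

\begin{lemma}\label{lem:J}
For $|\lambda|<1$, both $\Delta^C_{n+2,m}/\Delta^D_{n,m}$ and $\Delta^D_{n+2,m}/\Delta^C_{n,m}$ tend
to $J_{n,m}(\lambda)$ as $k\to1$.
\end{lemma}

\pf Move $\Gamma$ to $[-K,K]$, where $|W|\le1$ still holds. By (\ref{add}) we have
$XCX=D-\pi^{-1}\dn\otimes\dn$. The formula for a perturbation of rank one gives
\[
\frac{\Delta^C_{n+2,m}}{\Delta^D_{n,m}}
=1-\frac\lambda\pi\int_{-K}^K\dn u\,\bigl[(1+\lambda WD)^{-1}(W\dn)\bigr](u)\,du.
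\]
The other ratio is given by the same formula with $C$ and $\sqrt k\cn$ in place of $D$ and $\dn$.

Extend functions on $[-K,K]$ to $\BR$ by zero. As $k\to1$ we have $K\to\infty$ and $K'\to\pi/2$. For
fixed $u'$, the function $\dn(\,\cdot-u')$ converges pointwise to $\sech(\,\cdot-u')$. Its squared
norm $\int_{-K}^K\dn^2u\,du$ is independent of $u'$ and tends to $2=\|\sech\|^2$, so the convergence
holds in $L^2(\BR)$. The same is true of $\cn$, because $|\cn|\le\dn$. Hence $Dh$ and $Ch$ tend to
$\Xi h$ for continuous $h$ with compact support. As the norms are at most one, $D$ and $C$ converge
strongly to $\Xi$. Finally $W\to W_0$ pointwise and boundedly. We may therefore pass to the limit in
the Neumann series term by term.\qed

By (\ref{fred}) we have $\Delta^D\Delta^C=(E^2+O^2)(1+\tanh\rho)$, and thus
\begin{equation}\label{rho}
e^{2\rho_{n,m}}=\frac{\Delta^D_{n,m}(\lambda)\,\Delta^C_{n,m}(\lambda)}
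{\Delta^D_{n,m}(-\lambda)\,\Delta^C_{n,m}(-\lambda)}.
\end{equation}
On the axis, the integral equation in (\ref{J}) is solved by the Gauss hypergeometric function. The
axis corresponds to the diagonal of the Ising lattice, for which related connection formulae are
discussed in \cite{McCoy}.

\begin{lemma}\label{lem:hyp}
For $0<\gamma<2$ and $N\ge0$ we have
\[
J_{2N,0}(\lambda)=\frac{\Gamma(N+1+\gamma/2)\,\Gamma(N+1-\gamma/2)}{\Gamma(N+1/2)\,\Gamma(N+3/2)}.
\]
\end{lemma}

\pf Denote the right-hand side by $1/g$, and put
\[
\varphi(x)=(1-x)^a\,{}_2F_1(a,b,c;x),\qquad a=\frac{1-\gamma}2,\quad b=N+1-\frac\gamma2,\quad
c=N+\frac32.
\]
This function is holomorphic in $\BC\setminus[1,\infty)$. Since $c-a-b=\gamma>0$, it is bounded near
$x=1$ by a multiple of $|1-x|^a$, where $a>-1/2$. We have $b-c+1=a$, $b-a+1=c$, and
\[
\frac{\Gamma(c)\Gamma(b-a)}{\Gamma(b)\Gamma(c-a)}=g,\qquad
\frac{\Gamma(c)\Gamma(a-b)}{\Gamma(a)\Gamma(c-b)}=(-1)^{N+1}\lambda.
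\]
So the connection formula between $0$ and $\infty$ \cite[15.3.7]{AS} reads
\[
\varphi(x)=g\,(1-x^{-1})^a\,{}_2F_1(a,a-c+1,a-b+1;x^{-1})
+(-1)^{N+1}\lambda\,(-x)^{-N-1/2}\varphi(x^{-1}).
\]
It shows that $\varphi\to g$ at infinity, and that
$\varphi(x+i0)-\varphi(x-i0)=-2i\lambda x^{-N-1/2}\varphi(1/x)$ for $x>1$. Cauchy's formula then
gives
\[
\varphi(x)+\frac\lambda\pi\int_0^1\frac{y^{N-1/2}\varphi(y)}{1-xy}\,dy=g.
\]
Put $\psi(u)=g^{-1}\sech u\,\varphi(\tanh^2u)$, which belongs to $L^2(\BR)$ because $a>-1/2$. In view
of $\sech(u-u')=\sech u\sech u'/(1-\tanh u\tanh u')$, the last equation becomes
$\psi+\lambda\Xi(W_0\psi)=\sech$ with $W_0=\tanh^{2N}$. Hence
$(1+\lambda W_0\Xi)^{-1}(W_0\sech)=W_0\psi$, and
\[
J_{2N,0}(\lambda)=1-\lambda\,\Xi(W_0\psi)(0)=\psi(0)=1/g.\qquad\square
\]

\subsection{Convergence of the radii}
We prove Theorem \ref{thm:limit}. Recall that $-\lambda$ corresponds to $2-\gamma$. From (\ref{rho}),
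Lemmas \ref{lem:J} and \ref{lem:hyp}, and (\ref{axis}), we get
\begin{equation}\label{axislimit}
\lim_{k\to1}e^{\rho_{2N+2,0}-\rho_{2N,0}}=\frac{J_{2N,0}(\lambda)}{J_{2N,0}(-\lambda)}
=\frac{N+\gamma/2}{N+1-\gamma/2}=\frac{v_{2N+2,0}}{v_{2N,0}}.
\end{equation}
By (\ref{sym}) the same holds on the other axis.

Lemma \ref{lem:max} and Remark \ref{rem:dual} give $|\chi_P|\le|\chi_{0,0}|$, and so
$R_P\le R_{0,0}$. Since $\sn u\ge\tanh u$ on $[0,K]$ and $\sn(2K-u)=\sn u$, Proposition
\ref{prop:origin} shows that $R_{0,0}\to0$. By (\ref{param}) we have $\cosh\rho=\cosh r\cosh\chi$ and
$\sinh\rho=\cosh R\sinh\chi$, whence
\begin{equation}\label{close}
|\rho_P-\chi_P|\le\log\cosh R_P\to0.
\end{equation}

We show by induction on $n+m$ that $\rho_{n,m}-\rho_{0,0}\to\log v_{n,m}$. On the axes this follows
from (\ref{axislimit}). Any other even vertex has the form $P''=P+(1,1)$ with $P\in\BZ_+^2$. The
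induction hypothesis applies to $P$ and to every $P'\sim P$ other than $P''$. By (\ref{close}), the
corresponding angles $\theta(P,P')$ tend to $2\arctan(v_{P'}/v_P)$. The ring pattern and $Z^\gamma$
both satisfy (\ref{anglesum}) at $P$. Therefore $\theta(P,P'')$ tends to
$2\arctan(v_{P''}/v_P)\in(0,\pi)$, that is, $\chi_{P''}-\rho_P\to\log(v_{P''}/v_P)$. Together with
(\ref{close}), this completes the induction and proves both equalities in (\ref{limit}).

Let $\gamma<1$. Then $\tanh(\chi_{0,0}/2)=\sqrt k\,\sn((1-\gamma)K)\to1$, so that $\rho_P\to\infty$
for every $P$. All radii tend to zero, and (\ref{param}) shows that $R_P/R_{0,0}$ and $r_P/R_{0,0}$
both tend to $v_P$. Magnify the hyperbolic metric by the factor $1/R_{0,0}$ about the point
$f_{0,0}=e^{\pi i\gamma/2}$, which does not depend on $k$. The metric tends to a flat one, and the
sides and angles of every quadrilateral tend to those of the corresponding kite of $Z^\gamma$. This
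proves the last assertion.\qed

The limit also gives a formula for the original discrete power function with complex exponent.

\begin{corollary}\label{cor:complex}
For even $(n,m)\in\BZ_+^2$, the following identity of meromorphic functions holds in the strip
$0<\re\gamma<2$:
\begin{equation}
\frac{Z^\gamma_{n+2,m}-Z^\gamma_{n+1,m}}{Z^\gamma_{n+1,m}-Z^\gamma_{n,m}}
=\frac{J_{n,m}(\cos(\pi\gamma/2))}{J_{n,m}(-\cos(\pi\gamma/2))}.
\end{equation}
\end{corollary}

\pf For real $\gamma$ the left-hand side is $v_{n+2,m}/v_{n,m}$ by Proposition \ref{prop:AB}. The
numbers $J_{n,m}(\pm\lambda)$ are nonnegative, being limits of positive ratios. Hence (\ref{rho}),
Lemma \ref{lem:J} and (\ref{limit}) give $v_{n,m}J_{n,m}(\lambda)=v_{n+2,m}J_{n,m}(-\lambda)$. In the
strip, $\lambda$ avoids $(-\infty,-1]$ and $[1,\infty)$, so that $1\pm\lambda\Xi$ is invertible. The
operator $(W_0-1)\Xi$ is compact because $W_0-1\in L^2(\BR)$. By the analytic Fredholm theorem,
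$J_{n,m}(\pm\lambda)$ is meromorphic in the strip, and it equals one at $\gamma=1$. The left-hand
side is rational in $\gamma$ and $e^{\pi i\gamma/2}$, so the identity extends to the strip.\qed

\section{Concluding remarks}
The $\tau$ functions of section 3 are entire in $\gamma$, and their bilinear relations hold for all
complex $\gamma$, including the even integers. As $\gamma\to0$, the center $f_{0,0}$ moves to the
ideal boundary and $R_{0,0}\to\infty$. All other radii stay finite, because $\|WD\|<1$ away from the
origin. They are then given by the spin correlations of the Ising model itself, which correspond to
$\lambda=1$.

Our geometric statements are confined to real exponents. In particular, we have not deformed the
circle patterns with $\re\gamma=1$ found in \cite{AHKM}, whose centers lie on the odd vertices. The
natural candidates are the ring patterns with constant radii along each axis, and an explicit
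formula for them remains to be found. The spherical ring patterns of \cite{Ring} are not covered
either, since the proofs of Lemmas \ref{lem:max} and \ref{lem:pos} do not apply to them.

\appendix
\section{Bilinear relations for the $\tau$ functions}\label{app}
We prove Proposition \ref{prop:bil}. The part of degree $N$ in $\mu$ of either relation is the
integral of a symmetric meromorphic kernel against $\mu^{\otimes N}$. Up to the factor $N!$, the
value of this kernel at $(u_1,\dots,u_N)$ is the coefficient of $x_1\cdots x_N$ obtained for
$\mu=\sum_jx_j\delta_{u_j}$. So it suffices to treat such measures, and we may assume that
$u_1,\dots,u_N$ and $b$ are distinct modulo $\Lambda=2K\BZ+iK'\BZ$.

We regard both relations as functions of $a$. Write $\mu=\mu'+x\delta_t$, where $t$ is one of the
$u_j$, and put $\varepsilon=s_a(t)$, which has a simple zero at $a=t$.

The function $\langle s_a\mu,s_a^{-1}\mu\rangle$ is $\Lambda$-periodic, with at most simple poles at
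the $u_j$. By (\ref{atom}), its coefficient of $1/\varepsilon$ at $a=t$ is
\[
x\bigl(E[s_t\mu']\,O[s_t\mu']-O[s_t\mu']\,E[s_t\mu']\bigr)=0.
\]
The function is therefore constant, which is (\ref{bil1}).

Let $\Phi(a,\eta)$ be the left-hand side of (\ref{bil2}) minus the right-hand side. When $\omega$ is
increased by $2K$ or by $iK'$, the product $\cn\omega\dn\omega$ is multiplied by $-1$ or by
$-s(\omega)^{-2}$, respectively. Using also $A_\eta=\eta B_{1/\eta}$, we find
\begin{equation}\label{period}
\Phi(a+2K,\eta)=\Phi(a,-\eta),\qquad
\Phi(a+iK',\eta)=-\frac{\eta^2}{s(a-b)^2}\,\Phi(a,1/\eta).
\end{equation}
In particular $\Phi$ is elliptic in $a$. Its poles can lie only in $u_j+\Lambda$ or in $b+\Lambda$.

As $a\to t$, formula (\ref{atom}) gives, up to bounded terms,
\[
A_\eta[s_a^{-1}s_b\mu]\simeq-\frac{x\,s_b(t)}{\varepsilon}\,B_\eta[s_ts_b\mu'],\qquad
B_\eta[s_a^{-1}s_b^{-1}\mu]\simeq-\frac{x}{\varepsilon\,s_b(t)}\,A_\eta[s_ts_b^{-1}\mu'].
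\]
The other two factors in (\ref{bil2}) tend to $A_\eta[s_ts_b^{-1}\mu']$ and $B_\eta[s_ts_b\mu']$,
and $s(\omega)^2$ tends to $s_b(t)^2$. The two polar parts cancel, so $\Phi$ is regular at $t$ for
every $\eta$. By (\ref{period}) it is regular on $t+\Lambda$.

Near $a=b$ the function $\Phi$ is holomorphic and symmetric in $(a,b)$. On the diagonal both sides of
(\ref{bil2}) equal $(\eta E-O)^2$. Hence $\Phi$ is divisible by $(a-b)^2$, and (\ref{period}) shows
that it is regular on $b+\Lambda$. By Liouville's theorem $\Phi$ is constant in $a$, and its value at
$a=b$ is zero. This proves (\ref{bil2}).

\end{document}
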